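\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\con}{\mathcal C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Reg}{\mathcal R}
\newcommand{\dens}{f_{\mu\mathcal S}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{On the regularity of the Hausdorff volume\\ in 2-step sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the density of a smooth volume with respect to the spherical Hausdorff measure of a 2-step sub-Riemannian manifold. In corank 1, Agrachev, Barilari and Boscain showed that it is $\con^3$ and in general not $\con^5$. We close this gap by proving that it is $\con^{4,1}$. We then treat arbitrary corank, where the optimal synthesis is unknown. The density is always $\con^{2,2/3}$, and it is $\con^{2,1}$ if no curvature form of the distribution has rank 2. The last result is optimal in every corank $m\geq3$.
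\end{abstract}

\section{Introduction}

Let $(M,\Delta,\mathbf g)$ be a smooth, connected, orientable sub-Riemannian manifold of dimension $n$, with distribution of rank $k$ and corank $m=n-k\geq1$. We assume throughout that the structure is \emph{2-step}, that is, $\Delta+[\Delta,\Delta]=TM$. By \cite{Mi}, the Hausdorff dimension of $M$ is $Q=k+2m$, and a smooth volume $\mu$ has a density with respect to the spherical Hausdorff measure: $d\mu=\dens\,d\mathcal S^Q$. Agrachev, Barilari and Boscain \cite[Theorem 1]{ABB} (see also \cite{GJ}) identified it as
\begin{equation}\label{density}
\dens(q)=2^{-Q}\,\widehat\mu_q(\widehat B_q).
\end{equation}
Here $\widehat B_q$ is the unit ball of the nilpotent approximation at $q$, and $\widehat\mu_q$ is the Haar measure induced on it by $\mu$.

The regularity of $\dens$ does not depend on $\mu$. It measures how far $\mathcal S^Q$ is from being a smooth volume, and it governs the coefficients of the sub-Laplacian associated with $\mathcal S^Q$. It is shown in \cite{ABB} that $\dens$ is continuous, and that in corank 1 it is $\con^3$, is $\con^4$ along smooth curves, and may fail to be $\con^5$. Whether it is $\con^4$ was left undecided. This leads to our first question.
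\begin{description}
\item[Q1] What is the exact regularity of $\dens$ in corank 1?
\end{description}
We write $\con^{j,\beta}$ for the functions of class $\con^j$ whose derivatives of order $j$ are locally $\beta$-H\"older.

\begin{theorem}\label{t1}
If the structure has corank 1, then $\dens$ is $\con^{4,1}$.
\end{theorem}

Since $\con^5$ fails, this is optimal. The proof also shows the shape of the singularity. In corank 1 the Lie bracket is represented by a skew-symmetric matrix with eigenvalues $\pm ib_j$, and the numbers $b_1\geq b_2\geq\dots\geq0$ are called frequencies.

\begin{proposition}\label{p1}
Let $q(t)$ be a smooth curve in a corank 1 structure. Suppose that the largest frequency $b$ at $q(0)$ has multiplicity $r$, and write the $r$ frequencies close to $b$ at $q(t)$ as $b(1+c_jt)+O(t^2)$. If the $c_j$ are not all equal, there are a polynomial $P$ and a constant $A>0$ such that
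\[
\dens(q(t))=P(t)+A|t|^{2r+1}+O(t^{2r+2}).
\]
\end{proposition}

The second question is the main subject of the paper.
\begin{description}
\item[Q2] How regular is $\dens$ when the corank is arbitrary?
\end{description}
In corank 2, Barilari, Boscain and Gauthier \cite{BBG} computed the cut time and proved that $\dens$ is $\con^1$ for generic structures of rank 4. Boscain and Gauthier \cite{BG} then showed that in corank 2 it is always $\con^1$, and generically $\con^2$ outside a set of codimension 7. These proofs use the explicit optimal synthesis, which is not available in general for $m\geq3$ (see \cite{Li,LZ}).

Each covector $\lam\in T_q^*M$ vanishing on $\Delta_q$ defines a \emph{curvature form} $(X,Y)\mapsto\lam([X,Y])$ on $\Delta_q$. Consider the condition
\begin{description}
\item[(H)] every nonzero curvature form has rank at least 4.
\end{description}

\begin{theorem}\label{t2}
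Let the structure be 2-step, of any rank and corank. Then
\begin{itemize}
\item[(i)] $\dens$ is $\con^{2,2/3}$ on $M$;
\item[(ii)] $\dens$ is $\con^{2,1}$ on the open set of points where {\rm(H)} holds.
\end{itemize}
\end{theorem}

Condition (H) holds for fat distributions of rank $k\geq4$. It holds for an open dense set of brackets whenever $m\leq\binom{k-2}2$, this number being the codimension of the forms of rank 2. It says that the nilpotent approximation is hypergenerated in the sense of \cite{LNPV}. It does not exclude abnormal minimizers.

\begin{theorem}\label{t3}
For every $m\geq3$ there is a real analytic 2-step structure of corank $m$, satisfying {\rm(H)} everywhere, for which $\dens$ is not $\con^3$.
\end{theorem}

Thus part (ii) of Theorem \ref{t2} is optimal. We have not been able to decide whether (H) can be removed from it, and we do not claim that the exponent $2/3$ in part (i) is optimal.

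The proof of Theorem \ref{t2} does not locate the cut locus. We regard the squared distance of a family of nilpotent structures as a solution of two Hamilton--Jacobi equations. One describes its evolution with the parameter, and the other is an eikonal equation. Convexity of the second controls the motion of the cut locus, except where the cut locus is almost tangent to both the left-invariant and the right-invariant horizontal fields. The rank of the curvature forms bounds the size of that exceptional part.

Section \ref{s2} fixes the notation and lists the facts on subanalytic sets that we use. Section \ref{s3} concerns the nilpotent distance. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, which are independent of each other.

\section{Basic definitions}\label{s2}

\subsection{The nilpotent approximation}

Let $\mathcal L$ be the open set of linearly independent $m$-tuples $L=(L_1,\dots,L_m)$ of skew-symmetric $k\times k$ matrices. For $\lam\in\R^m$ put $L_\lam=\sum\lam_lL_l$. We write points of $\R^n=\R^k\times\R^m$ as $y=(x,z)$ and covectors as $p=(\xi,\lam)$. Let $G_L$ be the Carnot group with orthonormal frame
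\[
X_i=\partial_{x_i}+2\sum_{l=1}^m(L_lx)_i\,\partial_{z_l},\qquad i=1,\dots,k.
\]
For a control $w\in L^2([0,1],\R^k)$ set $\gamma(s)=\int_0^sw$. The corresponding horizontal curve from the origin ends at
\[
E_L(w)=(\gamma(1),z_L(w)),\qquad \lam\cdot z_L(w)=2\int_0^1\langle L_\lam\gamma,w\rangle\,ds .
\]
The squared distance from the origin is $u_L(y)=\min\{\|w\|^2:E_L(w)=y\}$. Define
\[
V(L)=\int_{\R^n}e^{-u_L(y)}\,dy .
\]
By homogeneity, $V(L)$ is $\Gamma(1+Q/2)$ times the Lebesgue measure of the unit ball.

On $M$, complete a local orthonormal frame of $\Delta$ to a frame of $TM$. The brackets modulo $\Delta$ then define a smooth map $q\mapsto L(q)\in\mathcal L$ such that the nilpotent approximation at $q$ is $G_{L(q)}$. Formula \eqref{density} becomes
\begin{equation}\label{reduction}
\dens(q)=\varphi(q)\,V(L(q)),\qquad \varphi\text{ smooth and positive}.
\end{equation}
So it is enough to study $V$. Condition (H) means that $\operatorname{rank}L_\lam\geq4$ for all $\lam\neq0$.

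\begin{remark}\label{realize}
Let $L=L'\oplus L''$ be block diagonal. On the subset $\{|x_1|<1\}$ of $G_L$, multiply the fields $X_i$ of the second block by $(1+x_1)^{-1/2}$, and declare the new frame orthonormal. This gives an analytic structure with $L(q)=L'\oplus(1+x_1)^{-1}L''$.
\end{remark}

\subsection{Definable sets}

By \emph{definable} we mean globally subanalytic. We use freely the basic properties of this class \cite{DM}: stability under first order formulas, definable choice, decomposition of sets and maps into finitely many $\con^r$ pieces, triangulation, and the inequality $\dim(\overline Y\setminus Y)<\dim Y$. The symbol $\Ha^d$ denotes the Euclidean Hausdorff measure, and $\nabla^Y$ the gradient along $Y$. We also need three further facts.
\begin{description}
\item[(D1)] In a definable family of subsets of a fixed ball, the members of dimension at most $d$ have uniformly bounded $\Ha^d$-measure \cite[Chapter 5]{YC}. For $d=0$ this bounds cardinalities. Applied to graphs, it bounds the integrals of all Jacobian minors of a bounded definable family of maps on a bounded domain.
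\item[(D2)] The domain of a locally Lipschitz definable function $u$ is a finite union of definable $\con^r$ strata on which $u$ is $\con^r$, with the following property. At a point of a stratum $Y$, every limit of differentials of $u$ restricts to $d(u|_Y)$ on the tangent space of $Y$ \cite[Proposition 4 and Corollary 9]{BDLS}.
\item[(D3)] Stokes' formula holds for $\con^1$ forms on a compact definable set homeomorphic to a disc \cite{Pa}.
\end{description}

\section{The nilpotent distance}\label{s3}

\subsection{Two Hamilton--Jacobi equations}

Consider the nonnegative quadratic form in $p=(\xi,\lam)$
\[
K_L(y,p)=\tfrac14|\xi|^2+|L_\lam x|^2 .
\]

\begin{lemma}\label{HJ}
(i) The function $(L,y)\mapsto u_L(y)$ is locally Lipschitz on $\mathcal L\times\R^n$, and it is definable on products of closed balls.

(ii) Let $L(t)=L^0+tL^1\in\mathcal L$, $u(t,y)=u_{L(t)}(y)$ and $K(t,y,p)=K_{L(t)}(y,p)$. There is a function $H(t,y,p)$, real analytic in $(L^0,L^1,t,y,p)$, such that wherever $u$ is differentiable
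\begin{equation}\label{eqHJ}
K(t,y,\nabla_yu)=u,\qquad \partial_tu=H(t,y,\nabla_yu).
\end{equation}
\end{lemma}

\begin{proof}
The squared distance of a complete 2-step structure is locally Lipschitz in coordinates \cite{AL}. Apply this to the squared distance $u_F$ of the free 2-step group of rank $k$. We have
\[
u_L(x,z)=\min\{u_F(x,Z):\pi_LZ=z\},
\]
where $\pi_L$ is a linear surjection depending linearly on $L$. The minimizing $Z$ and the pseudoinverse $\pi_L^+$ are locally bounded. Using $Z+\pi_{L'}^+(z'-\pi_{L'}Z)$ as a competitor at $(L',x',z')$ gives the Lipschitz property.

Suppose that $u_L$ has differential $p$ at $y$, and let $w$ be a minimizer for $y$. The nonnegative function $w'\mapsto\|w'\|^2-u_L(E_L(w'))$ vanishes at $w$, so its differential vanishes there. This reads
\[
2w=\xi-2L_\lam x+4L_\lam\gamma .
\]
Hence
\begin{equation}\label{geod}
w(s)=e^{2sL_\lam}\big(\tfrac12\xi-L_\lam x\big),\qquad w(1)=\tfrac12\xi+L_\lam x ,
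\end{equation}
and $u_L(y)=\frac12(|w(0)|^2+|w(1)|^2)=K_L(y,p)$. In the setting of (ii), the function $t'\mapsto u(t',E_{L(t')}(w))$ is maximal at $t'=t$. Therefore $\partial_tu=-\lam\cdot z_{L^1}(w)$. We define $H$ by this expression, with $w$ given by the first formula in \eqref{geod}.

Finally, points of differentiability of $u_L$ are dense. Passing to the limit, we see that on a compact set of pairs $(L,y)$ the value $u_L(y)$ is the minimum of $|w_0|^2$ over the controls $e^{2sL_\lam}w_0$ that reach $y$ and satisfy $|w_0|,|\lam|\leq C$. This description is definable.
\end{proof}

\subsection{A formula for the volume}

The content of this subsection is known: $\Phi$ below is, up to normalization, the quadratic part of Li's reference function \cite{Li,LZ}. We include the short argument. Put
\[
\Omega=\{\lam:\|L_\lam\|<\pi\},\qquad S=\frac{\sinh L_\lam}{L_\lam},\qquad D=\det S,\qquad
\Phi(x,\lam)=\langle\cosh(L_\lam)S^{-1}x,x\rangle .
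\]
The matrix $S$ is symmetric, entire in $(\lam,L)$, and positive definite for $\lam\in\Omega$.

\begin{lemma}\label{formula}
Let $x$ be such that $\Phi(x,\lam)\to-\infty$ as $\lam\to\partial\Omega$. Then $\lam\mapsto z=-\nabla_\lam\Phi(x,\lam)$ is a bijection from $\Omega$ onto $\R^m$, and
\[
u_L(x,z)=\max_{\lam'\in\Omega}\big(\Phi(x,\lam')+\lam'\cdot z\big)=\Phi-\lam\cdot\nabla_\lam\Phi=|S^{-1}x|^2 .
\]
If the hypothesis holds for almost every $x$, then
\begin{equation}\label{vol}
V(L)=\int_\Omega\int_{\R^k}e^{-|S^{-1}x|^2}\det(-\nabla^2_\lam\Phi)\,dx\,d\lam .
\end{equation}
\end{lemma}

\begin{proof}
If $w$ has mean zero, Wirtinger's inequality gives $|\lam\cdot z_L(w)|\leq\pi^{-1}\|L_\lam\|\|w\|^2$. So for $\lam\in\Omega$ the functional $\|w\|^2-\lam\cdot z_L(w)$ has a unique minimizer among the controls with mean $x$. By the Euler equation it is
\[
w(s)=e^{(2s-1)L_\lam}v,\qquad v=S^{-1}x .
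\]
Since $2L_\lam\gamma=w-w(0)$, the minimum is $\langle w(0),x\rangle=\Phi(x,\lam)$. It follows that $\Phi$ is concave in $\lam$ and that $z_L(w)=-\nabla_\lam\Phi$. It also follows that $u_L(x,z)\geq\Phi(x,\lam)+\lam\cdot z$ for all $z$, and that both sides equal $|v|^2$ when $z=z_L(w)$.

Under the hypothesis, the analytic function $\Phi(x,\cdot)$ cannot be affine on a segment, so it is strictly concave. For every $z$ the function $\Phi+\lam\cdot z$ then has exactly one critical point in $\Omega$. Formula \eqref{vol} is the resulting change of variables.
\end{proof}

\section{Proof of Theorem \ref{t1}: the corank 1 case}\label{s4}

Here $L$ is a single nonzero matrix, and $\Omega=(-a,a)$ with $a=a(L)=\pi/b_1$. Lemma \ref{formula} applies to every $x$ with a nonzero component in the invariant subspace of the largest frequency.

We have $\partial_\lam|S^{-1}x|^2=-\lam\,\partial_\lam^2\Phi$ and $\int e^{-|S^{-1}x|^2}dx=\pi^{k/2}D$. Thus \eqref{vol} gives
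\[
V(L)=-2\pi^{k/2}\int_0^{a(L)}\frac{\partial_\lam D(\lam,L)}{\lam}\,d\lam .
\]
The integrand is entire, because $D$ is even in $\lam$. Fix $a_0>0$ and integrate by parts between $a_0$ and $a(L)$. Since $D(a(L),L)=0$, we obtain
\begin{equation}\label{VW}
V(L)=V_0(L)-2\pi^{k/2}W(L),\qquad W(L)=\int_{a_0}^{a(L)}\frac{D(\lam,L)}{\lam^2}\,d\lam ,
\end{equation}
with $V_0$ entire.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mathcal Z$ be the set where the eigenvalue $b_1$ of the Hermitian matrix $iL$ is multiple. The function $W$ is analytic outside $\mathcal Z$, and $\mathcal Z$ is empty if $k\leq3$. Let $k\geq4$. A matrix of $\mathcal Z$ has at most $\lfloor k/2\rfloor-1$ free frequencies, and its stabilizer in $SO(k)$ contains $U(2)\times SO(2)^{\lfloor k/2\rfloor-2}$. So the semialgebraic set $\mathcal Z$ has codimension at least 3.

Let $\B$ be a closed ball of nonzero matrices. We claim that the derivatives of $W$ of order at most 5 are bounded on $\B\setminus\mathcal Z$. Fix $L\in\B\setminus\mathcal Z$ and put $\eps=b_1-b_2$.

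Let $L'$ be a \emph{complex} skew-symmetric matrix with $\|L'-L\|\leq\eps/4$. The spectrum of $iL'$ lies within $\eps/4$ of that of $iL$. Hence $b_1$ and $a=\pi/b_1$ extend holomorphically to this complex ball, and $|a(L')-a(L)|\leq C\eps$. Write
\[
W(L')=\int_{a_0}^{a(L)}\frac{D(\lam,L')}{\lam^2}\,d\lam+\int_{a(L)}^{a(L')}\frac{D(\lam,L')}{\lam^2}\,d\lam .
\]
The derivatives of the first term with respect to $L'$ are bounded independently of $L$.

In the second term, taken along a segment, $S(\lam,L')$ differs by $O(\eps)$ from the real symmetric matrix $S(a(L),L)$. The latter has the double eigenvalues $\sin(ab_j)/(ab_j)$, which are $O(\eps)$ for $j=1,2$. So $S(\lam,L')$ has four singular values of size $O(\eps)$, and $|D(\lam,L')|\leq C\eps^4$. The second term is therefore holomorphic and bounded by $C\eps^5$ on a ball of radius $\eps/4$. Cauchy's estimates at $L'=L$ prove the claim.

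Almost every segment in $\B$ misses $\mathcal Z$. So the derivatives of $W$ of order at most 4 are Lipschitz on $\B\setminus\mathcal Z$, and they extend to Lipschitz functions on $\B$. By continuity, the fundamental theorem of calculus holds for these extensions on every segment. Thus $W$ is $\con^{4,1}$, and we conclude by \eqref{VW} and \eqref{reduction}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Take $a_0=\pi/b$ and substitute $\lam=a_0(1-\sigma t)$ in \eqref{VW}. For bounded $\sigma$,
\[
D=\kappa\,t^{2r}\prod_{j=1}^r(\sigma-c_j)^2+O(|t|^{2r+1}),
\]
where $\kappa>0$ comes from the smaller frequencies. The upper limit of integration becomes $c_\pm+O(t)$, with $c_+=\max c_j$ for $t>0$ and $c_-=\min c_j$ for $t<0$. Hence
\[
-W=\frac{\kappa}{a_0}\,t^{2r+1}\int_0^{c_\pm}\prod_{j=1}^r(\sigma-c_j)^2\,d\sigma+O(t^{2r+2}).
\]
Since $c_+>c_-$, the coefficient for $t>0$ is strictly larger than the one for $t<0$. This gives the expansion.
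\end{proof}

By Remark \ref{realize}, the case $r=2$ occurs for every $k\geq4$. This recovers the failure of $\con^5$ found in \cite{ABB}.

\section{Proof of Theorem \ref{t2}: differentiability in arbitrary corank}\label{s5}

Fix a closed ball $\B\subset\mathcal L$ of diameter at most 1. Put $\rho=4$ if all its elements satisfy (H), and $\rho=2$ otherwise. In this section $c$ and $C$ are positive constants depending only on $\B$. By compactness,
\begin{equation}\label{rank}
L_\lam\text{ has at least $\rho$ singular values}\geq c\qquad\text{for }L\in\B,\ |\lam|\geq1 .
\end{equation}
Let $L(t)=L^0+tL^1$, $t\in I$, be an open segment in $\B$ with $|L^1|=1$, and let $u,K,H$ be as in Lemma \ref{HJ}. Put
\[
\psi(s)=\max(1-s,0)^5,\qquad U(t)=\int_{\R^n}\psi(u(t,y))\,dy .
\]
By homogeneity, $U(t)$ is a fixed positive multiple of $V(L(t))$.

\begin{proposition}\label{main}
The function $U$ is $\con^2$, and $|U''(t_1)-U''(t_0)|\leq C|t_1-t_0|^\beta$. Here $\beta=1$ if $\rho=4$, and $\beta=2/3$ if $\rho=2$.
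\end{proposition}

Theorem \ref{t2} follows from this proposition and \eqref{reduction}. Indeed, the third differences of the continuous function $V$ with increment $h$ are then bounded by $C|h|^{2+\beta}$ inside $\B$. For $\beta<1$ this is the classical characterization of $\con^{2,\beta}$ (see \cite{Kr}). For $\beta=1$ it shows that the third directional derivatives of the distribution $V$ are bounded. By polarization all its third derivatives are bounded, so $V$ is $\con^{2,1}$.

Choose $R$ such that $u_L>1$ outside $(-R,R)^n$ for all $L\in\B$. From now on $y$ lies in $[-R,R]^n$. The sets below belong to definable families whose parameters include $L^0$ and $L^1$. So the constants given by (D1) do not depend on the segment.

\subsection{The singular set}

Let $\Reg$ be the open set where $u(t,y)$ is $\con^3$. Its complement has dimension at most $n$. On $\Reg$ put $p=\nabla_yu$. Differentiating \eqref{eqHJ}, we get
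\begin{equation}\label{pt}
\partial_tp=H_y+\sum_jH_{p_j}\partial_{y_j}p ,
\end{equation}
together with $K_y+(\nabla^2_yu)K_p=p$ and $K_t+K_p\cdot\partial_tp=H$. The Hessian can be eliminated from these three identities, which leaves
\begin{equation}\label{commute}
K_t+K_p\cdot H_y-K_y\cdot H_p=H-p\cdot H_p .
\end{equation}

Let $P(t,y)$ be the set of limits of $p$ along sequences in $\Reg$ tending to $(t,y)$. Its elements are bounded, and they satisfy $K=u$ and \eqref{commute}. Define
\[
\Sigma=\{\#P\geq2\},\qquad \T=\{\#P\geq3\}.
\]
Clearly $\dim\Sigma\leq n$. We also have $\dim\T\leq n-1$. Indeed, the frontier of the graph of $p$ has dimension at most $n$, so $P$ is finite outside a set of dimension at most $n-1$. Outside another such set, the complement of $\Reg$ is locally a hypersurface. The set of limits from each of its two sides is connected and finite, so it is a single point.

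By (D2), if $Y$ is definable of dimension $d$, then at $\Ha^d$-almost every point of $Y$
\begin{equation}\label{proj}
d(u|_Y)=\big(H(t,y,p)\,dt+p\cdot dy\big)|_Y\qquad\text{for all }p\in P(t,y).
\end{equation}
At each point of $\Sigma$ choose, in a definable way, two distinct elements $p^-,p^+$ of $P$. Put
\[
\ell=|p^+-p^-|,\qquad \nu=\frac{p^+-p^-}{\ell},\qquad \sigma=\frac{H(p^+)-H(p^-)}{\ell},\qquad \kappa=K(t,y,\nu).
\]
Then $|\sigma|\leq C$ and $0\leq\kappa\leq C$. By \eqref{proj}, the vector $(\sigma,\nu)$ is normal to any definable subset of $\Sigma$ at almost every point of that subset.

For an interval $J$ of length $\tau$, we write $\Sigma_J$ and $\T_J$ for the parts of $\Sigma$ and $\T$ where $t\in J$. We write $\Sigma_t$ for the slice at time $t$. Since $\sigma$ is bounded, $|\nabla^\Sigma t|\geq c$ holds $\Ha^n$-almost everywhere. The coarea formula and (D1) then give
\begin{equation}\label{area}
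\Ha^n(\Sigma_J)\leq C\tau .
\end{equation}
Finally, $K$ is quadratic in $p$ and equals $u$ at $p^\pm$. Hence
\begin{equation}\label{chord}
K(p^-+s\nu)-u=\kappa\,s(s-\ell).
\end{equation}

\subsection{The second derivative of the volume}

\begin{lemma}\label{second}
The distribution $U''$ is a bounded function. For almost all $t_0<t_1$, with $J=[t_0,t_1]$ and $\tau=t_1-t_0$,
\[
|U''(t_1)-U''(t_0)|\leq C\Big(\tau+\Ha^{n-1}(\T_J)+\int_{\Sigma_J}\big(|\nabla^\Sigma p^+|+|\nabla^\Sigma p^-|\big)\,d\Ha^n\Big).
\]
\end{lemma}

\begin{proof}
\emph{(i) A formula for $U''$.} The function $F(t,y,p)=\psi'(K)H$ is $\con^3$ and vanishes where $K\geq1$. By \eqref{eqHJ}, $U'(t)=\int F(t,y,p(t,y))\,dy$ for almost every $t$. For $j=1,\dots,n$ define a 1-form and a function by
\begin{align*}
\alpha_j&=\tfrac1n(F_t+F_p\cdot H_y)\,dy_j+H_{p_j}\,F_p\cdot dp,\\
\eta_j(t,y,p,p')&=\frac{(F(p')-F(p))\,(H(p')-H(p))\,(p'_j-p_j)}{|p'-p|^2},
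\end{align*}
with $\eta_j=0$ if $p=p'$. The function $\eta_j$ is antisymmetric in $(p,p')$. It is Lipschitz on bounded sets, since it is a combination, with $\con^1$ coefficients, of the Lipschitz functions $e_ae_be_j/|e|^2$ of $e=p'-p$.

Integrate by parts on lines parallel to the $t$-axis, along which $p$ is piecewise $\con^1$ with uniformly bounded variation. The distributional $t$-derivative of $F(t,y,p(t,y))$ then splits into two parts. By \eqref{pt}, the absolutely continuous part is $\sum_j\alpha_j(\partial_{y_j})$, where the forms are pulled back by the graph of $p$.

The jump part is $(F(p^+)-F(p^-))\,\mathbf n_t\,\Ha^n|_\Sigma$, where $\mathbf n$ is the unit normal pointing to the side of $p^+$. As $\mathbf n$ is parallel to $(\sigma,\nu)$,
\[
(F(p^+)-F(p^-))\,\mathbf n_t=\sum_j\eta_j(p^-,p^+)\,\mathbf n_{y_j}.
\]
Let $\widehat y\in\R^{n-1}$ denote the coordinates of $y$ other than $y_j$. By Fubini's theorem and the area formula,
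\begin{equation}\label{slices}
U''(t)=\sum_j\int\mathcal E_j(t,\widehat y)\,d\widehat y,\qquad
\mathcal E_j=\int\alpha_j+\sum_{\text{jumps}}\eta_j\big(p(y_j-),p(y_j+)\big).
\end{equation}
In $\mathcal E_j$ the integral and the sum are taken along the line on which $(t,\widehat y)$ is fixed. The integral is over the part of this line in $\Reg$. By (D1), the number of jumps and the variation of $p$ on almost every line are bounded. So $|\mathcal E_j|\leq C$, and $U''$ is bounded.

\smallskip
\emph{(ii) An estimate in a plane.} Fix $j$ and consider the rectangle $\Pi=J\times[-R,R]\times\{\widehat y\}$ in the variables $(t,y_j)$. For almost all $t_0,t_1,\widehat y$, the set $\Pi\setminus\Reg$ has dimension at most 1 and has finitely many points with $t=t_0$ or $t=t_1$. We claim that if $\Pi\cap\T=\emptyset$, then
\begin{equation}\label{plane}
|\mathcal E_j(t_1,\widehat y)-\mathcal E_j(t_0,\widehat y)|\leq\int_{\Pi\cap\Reg}|d\alpha_j|+C\int_{\Pi\cap\Sigma}\big(ds+|dp^+|+|dp^-|\big).
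\end{equation}

Take a definable triangulation of $\Pi$ compatible with $\Reg$ and $\Sigma$. The map $p$ extends continuously from each open triangle to its closure, because its set of limits at a boundary point is connected and has at most two elements. On an interior edge, the two traces either agree or are $p^+$ and $p^-$ in some order.

Apply (D3) to the graph of $p$ over each triangle, and add the results. The sides $y_j=\pm R$ contribute nothing. This bounds the increment of $\int\alpha_j$ between $t_0$ and $t_1$ by the right-hand side of \eqref{plane}.

For the jump terms, orient each interior edge, and consider along it the function $\eta_j(p^{\rm right},p^{\rm left})$ of the two traces. Its increment along the edge does not depend on the orientation. Since $\eta_j$ is Lipschitz, the sum of these increments is bounded by the last term of \eqref{plane}.

Now regroup this sum by vertices. Let $p^{(0)},\dots,p^{(N)}$ be the traces at a vertex from the adjacent triangles, listed counterclockwise, with $p^{(N)}=p^{(0)}$ at an interior vertex. They take at most two values, and $\eta_j$ is antisymmetric. So the vertex contributes
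\[
-\sum_{i=0}^{N-1}\eta_j(p^{(i)},p^{(i+1)})=-\eta_j(p^{(0)},p^{(N)}).
\]
This is zero at interior vertices and on $y_j=\pm R$. It is the jump term of \eqref{slices} when $t=t_1$, and its opposite when $t=t_0$. This proves \eqref{plane}.

\smallskip
\emph{(iii) Integration in $\widehat y$.} The set of $\widehat y$ for which $\Pi$ meets $\T$ has measure at most $\Ha^{n-1}(\T_J)$. On this set we use $|\mathcal E_j|\leq C$. Elsewhere we use \eqref{plane}. By \eqref{pt},
\[
|d\alpha_j(\partial_t,\partial_{y_j})|\leq C\big(1+|\nabla_yp|+|\Lambda^2\nabla_yp|\big),
\]
where $\Lambda^2\nabla_yp$ is the array of $2\times2$ minors. By (D1), the integral in $y$ of the right-hand side is bounded uniformly in $t$. So the first term of \eqref{plane} contributes at most $C\tau$. The second is estimated by the coarea formula on $\Sigma$ and by \eqref{area}.
\end{proof}

\subsection{The speed of the singular set}

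The next lemma shows that the singular set and the covectors on it evolve at a controlled rate where $\kappa$ is not small.

\begin{lemma}\label{speed}
(i) $\Ha^{n-1}$-almost everywhere on $\T$ we have $\kappa\leq C|\nabla^\T t|$.

(ii) $\Ha^n$-almost everywhere on $\Sigma$ we have $\kappa\,|\nabla^\Sigma p^\pm|\leq C\big(1+|\nabla^{\Sigma_t}p^\pm|\big)$.
\end{lemma}

\begin{proof}
We may assume $\kappa>0$.

(i) Write a third element of $P$ as $p^*=p^-+s\nu+h\nu'$, with $\nu'$ a unit vector orthogonal to $\nu$ and $h\geq0$. Since $K(p^*)=u$, formula \eqref{chord} gives $\kappa|s(s-\ell)|\leq Ch$. In particular $h>0$, because $p^*\neq p^\pm$. The error estimate for linear interpolation now yields
\[
|H(p^*)-H(p^-)-s\sigma|\leq C\big(|s(s-\ell)|+h\big)\leq Ch/\kappa .
\]
By \eqref{proj}, $\T$ therefore has a normal vector $(\sigma',\nu')$ with $|\sigma'|\leq C/\kappa$. Together with $(\sigma,\nu)$ it spans the normal space, which has dimension 2. So $(1,-\sigma\nu-\sigma'\nu')$ is tangent to $\T$, and its norm is at most $C/\kappa$.

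(ii) Work at a point near which $\Sigma$ is a $\con^2$ hypersurface, $p^\pm$ are $\con^1$, and \eqref{proj} holds. Rotate the coordinates $y$ so that $\nu=e_n$ at this point. Then $\Sigma$ is a graph $y_n=\phi(t,y_1,\dots,y_{n-1})$. At the point, $\partial_t\phi=-\sigma$ and $\partial_i\phi=0$ for $i<n$.

In the rest of the proof $\partial_t$ and $\partial_i$ are derivatives along $\Sigma$ in these coordinates, and $p$ is one of $p^\pm$. Put
\[
a=H_{p_n}-\sigma,\qquad \mathcal D=\partial_t-\sum_{j<n}H_{p_j}\partial_j .
\]
Then $|a|\leq C\ell$ by Taylor's formula, and $\mathcal Dy=-H_p+ae_n$ at the point.

By \eqref{proj}, the form $H\,dt+p\cdot dy$ is closed on $\Sigma$. At the point, for $i,j<n$, this gives
\[
\partial_ip_j=\partial_jp_i,\qquad \partial_tp_i=H_{y_i}+H_p\cdot\partial_ip-\sigma\,\partial_ip_n .
\]
Consequently
\begin{equation}\label{tang}
\mathcal Dp_i=H_{y_i}+a\,\partial_ip_n,\qquad i<n .
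\end{equation}
Next apply $\mathcal D$ to the identity $K=u$ and use \eqref{proj}:
\[
K_t+K_y\cdot(-H_p+ae_n)+K_p\cdot\mathcal Dp=H+p\cdot(-H_p+ae_n).
\]
Subtracting \eqref{commute} and inserting \eqref{tang}, we find
\begin{equation}\label{normal}
K_{p_n}\,(\mathcal Dp_n-H_{y_n})=a\Big(p_n-K_{y_n}-\sum_{i<n}K_{p_i}\partial_ip_n\Big).
\end{equation}
By \eqref{chord}, $|K_{p_n}|=\kappa\ell$. Since $|a|\leq C\ell$, the factor $\ell$ cancels in \eqref{normal}. Together with \eqref{tang} this gives $\kappa|\partial_tp|\leq C(1+\sum_{i<n}|\partial_ip|)$, which is the assertion.
\end{proof}

\subsection{Almost characteristic sets}

It remains to bound the part of the singular set where $\kappa$ is small. We use a quantitative form of the classical argument that bounds tangency sets of a non-involutive distribution (see \cite{BPR}). The passage from singular values to measure is in the spirit of the quantitative Sard theorem \cite{YC}. Using left-invariant and right-invariant fields together doubles the available rank.

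\begin{lemma}\label{char}
Let $j\in\{0,1\}$, $L\in\B$ and $\delta>0$. Let $Y\subset[-R,R]^n$ belong to a fixed definable family and have dimension at most $n-1-j$. Suppose that at $\Ha^{n-1-j}$-almost every point $Y$ has a unit normal $\theta$ with $K_L(y,\theta)\leq\delta^2$. Then
\[
\Ha^{n-1-j}(Y)\leq C\delta^{\rho-j},
\]
where $C$ depends only on $\B$ and the family.
\end{lemma}

\begin{proof}
By (D1) we may assume that $\delta$ is small. Choose $\theta=(\xi,\lam)$ definably in $y$ and in all the parameters. Since $|\xi|\leq2\delta$, we have $|\lam|\geq1/2$. Split $Y$ into $m$ parts according to which component of $\lam$ has the largest modulus, and divide $\theta$ by that component. We may thus assume that $\lam_1=1$, $|\theta|\leq C$ and $K_L(y,\theta)\leq C\delta^2$.

Consider the $2k$ vector fields
\[
X_i^\pm=\partial_{x_i}\pm2\sum_l(L_lx)_i\,\partial_{z_l}.
\]
They satisfy $[X_i^\pm,X_{i'}^\pm]=\pm4\sum_l(L_l)_{i'i}\partial_{z_l}$ and $[X_i^+,X_{i'}^-]=0$. For $a\in\R^{2k}$ let $Z_a$ be their combination with coefficients $a$. Then $\theta(Z_a)=h\cdot a$, where
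\[
h=(\xi+2L_\lam x,\ \xi-2L_\lam x),\qquad |h|\leq C\delta .
\]

Take a point $y$ near which $Y$ is a $\con^2$ manifold of dimension $n-1-j$ and $\theta$ is $\con^1$. Extend $\theta$ to a $\con^1$ form near $y$, keeping $\lam_1=1$. The fields $\widetilde Z_a=Z_a-(h\cdot a)\partial_{z_1}$ lie in $\ker\theta$. Since $T_yY$ has codimension $j$ in $\ker\theta$, the subspace $A=\{a:\widetilde Z_a(y)\in T_yY\}$ has codimension at most $j$ in $\R^{2k}$.

The form $\theta$ restricts to zero on $Y$, and hence so does $d\theta$. For $a,b\in A$ this gives $\theta([\widetilde Z_a,\widetilde Z_b])=0$ at $y$, that is,
\begin{equation}\label{frob}
\theta([Z_a,Z_b])=B(a,b)-B(b,a),\qquad B(a,b)=dh(\widetilde Z_a)\cdot b .
\end{equation}
Denote by $s_1\geq s_2\geq\dots$ the singular values of a matrix. By \eqref{rank}, the form on the left of \eqref{frob} has $2\rho$ singular values $\geq c$ on $\R^{2k}$. By interlacing, it has at least $2(\rho-j)$ such singular values on $A$. Weyl's inequality $s_{2i-1}(B-B^{T})\leq2s_i(B)$ then gives $s_{\rho-j}(B)\geq c/2$.

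The map $a\mapsto\widetilde Z_a$ is bounded, so $dh|_{T_yY}$ has $\rho-j$ singular values bounded away from zero. The graph of $h/\delta$ over $Y$ therefore has measure at least $c\,\delta^{-(\rho-j)}\Ha^{n-1-j}(Y)$. On the other hand, these graphs form a bounded definable family, and (D1) bounds their measures.
\end{proof}

\begin{corollary}\label{spacetime}
Let $J\subset I$ be an interval of length $\tau$. Let $Y\subset\Sigma_J\cap\{\kappa\leq\delta^2\}$ belong to a fixed definable family and have dimension at most $n-1$. Then
\begin{itemize}
\item[(i)] $\int_Y|\nabla^Yt|\,d\Ha^{n-1}\leq C\tau\delta^{\rho-1}$;
\item[(ii)] $\Ha^{n-1}(Y)\leq C\delta^\rho$ if $\tau\leq\delta^2$.
\end{itemize}
\end{corollary}

\begin{proof}
Recall that $(\sigma,\nu)$ is normal to $Y$ almost everywhere. So Lemma \ref{char} applies with $j=1$ and $\theta=\nu$ to almost every time slice of $Y$. The coarea formula gives (i).

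For (ii) we may again assume that $\delta$ is small. By (i), the part where $|\nabla^Yt|>\delta$ has measure at most $C\tau\delta^{\rho-2}\leq C\delta^\rho$.

On the remaining part, discard a set of dimension at most $n-2$. Every tangent vector $(\dot t,\dot y)$ then satisfies $|\dot t|\leq2\delta|\dot y|$, and hence $|\nu\cdot\dot y|=|\sigma\dot t|\leq C\delta|\dot y|$. So the projection to $\R^n$ is an immersion with Jacobian at least $1/2$, and its image has a unit normal within $C\delta$ of $\nu$. The function $\sqrt K$ is Lipschitz in $(t,p)$, and $\tau\leq\delta$. Hence Lemma \ref{char} applies to the image with $j=0$, with $L=L(t_0)$ for a fixed $t_0\in J$, and with $C\delta$ in place of $\delta$. The fibers of the projection have bounded cardinality by (D1), and (ii) follows from the area formula.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{main}]
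We estimate the two terms in Lemma \ref{second}. Put $\delta_i=2^i\tau^{1/3}$ and divide $\Sigma_J$ into the sets
\[
A_0=\{\kappa\leq\delta_0^2\},\qquad A_i=\{\delta_{i-1}^2<\kappa\leq\delta_i^2\},\quad i\geq1 .
\]
Only the indices with $\delta_i\leq C$ occur. Let $g$ be any component of $p^+$ or $p^-$. It is a bounded definable function on $\Sigma$.

Since $\tau\leq\delta_0^2$, Corollary \ref{spacetime}(ii) applies to $\T\cap A_0$ and to almost every level set of $g$ in $A_0$. With the coarea formula for $g$, we get
\[
\Ha^{n-1}(\T\cap A_0)+\int_{A_0}|\nabla^\Sigma g|\,d\Ha^n\leq C\delta_0^\rho .
\]

Now let $i\geq1$. Lemma \ref{speed}(i) and Corollary \ref{spacetime}(i) give
\[
\Ha^{n-1}(\T\cap A_i)\leq C\delta_i^{-2}\int_{\T\cap A_i}|\nabla^\T t|\,d\Ha^{n-1}\leq C\tau\delta_i^{\rho-3}.
\]
For almost every $t$, apply Lemma \ref{char} with $j=0$ to $\Sigma_t\cap A_i$, and with $j=1$ to almost every level set of $g$ in it. The coarea formula yields
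\[
\int_{\Sigma_t\cap A_i}\big(1+|\nabla^{\Sigma_t}g|\big)\,d\Ha^{n-1}\leq C(\delta_i^\rho+\delta_i^{\rho-1})\leq C\delta_i^{\rho-1}.
\]
We integrate in $t$, using $|\nabla^\Sigma t|\geq c$ and Lemma \ref{speed}(ii), and obtain
\[
\int_{A_i}|\nabla^\Sigma p^\pm|\,d\Ha^n\leq C\tau\delta_i^{\rho-3}.
\]

Summing over $i$, we conclude that for almost all $t_0<t_1$
\[
|U''(t_1)-U''(t_0)|\leq C\Big(\tau+\tau^{\rho/3}+\tau\sum_{\delta_i\leq C}\delta_i^{\rho-3}\Big).
\]
The right-hand side is at most $C\tau$ if $\rho=4$, and at most $C\tau^{2/3}$ if $\rho=2$. So the distribution $U''$ has a continuous representative with the stated modulus of continuity.
\end{proof}

\section{Proof of Theorem \ref{t3}: failure of $\con^3$ from corank 3 on}\label{s6}

The function $V$ is multiplicative under products of groups. Taking a product with the 5-dimensional Heisenberg group preserves (H) and raises the corank by one. So it suffices to treat $m=3$.

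For $\lam\in\R^3$ define a skew-symmetric map of $\R\times\R^3$ by $N_\lam(x_0,\bar x)=(-\lam\cdot\bar x,\ x_0\lam)$. For $|t|<1$ set
\[
L(t)_\lam=c_1N_\lam\oplus c_2N_\lam,\qquad c_1=1,\quad c_2=(1+t)^{-1}.
\]
Every nonzero $L(t)_\lam$ has rank 4. By Remark \ref{realize} and \eqref{reduction}, it is enough to show that $V(t)=V(L(t))$ is not $\con^3$ near $0$.

Write $\lam=re$ with $|e|=1$, and $x=(x^1,x^2)$ with $x^i=(x^i_0,\bar x^i)$. Then $\Omega$ is the ball of radius $\pi\min(1,1+t)$, and
\[
\Phi=|x|^2-\sum_{i=1}^2\big(1-c_ir\cot(c_ir)\big)\big((x_0^i)^2+(\bar x^i\cdot e)^2\big).
\]
Lemma \ref{formula} applies whenever $x_0^1x_0^2\neq0$. Its maximum formula gives $\partial_tu=\partial_t\Phi$ almost everywhere. Differentiating $\int e^{-u}dy$ and changing variables, with $x=Sv$, we get for almost every $t$
\begin{equation}\label{Vprime}
V'(t)=-\int_0^{\pi\min(1,1+t)}G(r,t)\,dr,\qquad
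G=4\pi r^2\int_{\R^8}e^{-|v|^2}\,\partial_t\Phi\;D\det(-\nabla^2_\lam\Phi)\,dv .
\end{equation}
By rotational symmetry, $G$ does not depend on $e$. With $w=e^{(2s-1)L_\lam}v$, the factor $D\det(-\nabla_\lam^2\Phi)$ is the Jacobian of $(v,\lam)\mapsto E_L(w)$, and $\partial_t\Phi=-\lam\cdot z_{\dot L}(w)$. Both are polynomials in $v$ with analytic coefficients. So $G$ is analytic on $\R\times(-1,1)$, and \eqref{Vprime} holds for every $t$.

We compute the linear part of $G$ at $(r,t)=(\pi,0)$. The functions $\eps_i=1-c_ir/\pi$ are local coordinates there. We can write
\[
\Phi=|x|^2-\sum_{i=1}^2\frac{g_i^2+h_i^2}{\eps_i},\qquad g_i=\chi_i\,x_0^i,\quad h_i=\chi_i\,\bar x^i\cdot e ,
\]
where $\chi_i$ is an analytic function of $\eps_i$ equal to 1 at $0$. For scalar functions $g$ and $\eps$ of $\lam$,
\begin{equation}\label{hess}
\nabla^2\frac{g^2}{\eps}=\frac2\eps\Big(\nabla g-\frac g\eps\nabla\eps\Big)^{\otimes2}+\frac{2g}\eps\nabla^2g-\frac{g^2}{\eps^2}\nabla^2\eps .
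\end{equation}

After differentiating we substitute $x=Sv$. Write $v^i=(a_i,\ b_ie+\zeta_i)$ with $\zeta_i\perp e$, and put $s_i=\sin(c_ir)/(c_ir)=\eps_i(1+O(\eps_i))$. Then
\[
x^i=(s_ia_i,\ s_ib_ie+\zeta_i),\qquad D=s_1^2s_2^2 .
\]
The quotients $g_i/\eps_i$ and $h_i/\eps_i$ become analytic, with values $a_i$ and $b_i$ at $\eps=0$. At $\eps=0$ we also have $\nabla g_i=0$, $\nabla h_i=\zeta_i/\pi$ and $\nabla\eps_i=-e/\pi$. So \eqref{hess} gives
\[
-\nabla^2_\lam\Phi=\sum_{i=1}^2\frac{2}{\pi^2\eps_i}\big(A_i^{\otimes2}+B_i^{\otimes2}\big)+O(1),\qquad
A_i=a_ie+O(|\eps|),\quad B_i=b_ie+\zeta_i+O(|\eps|).
\]
All error terms grow at most polynomially in $v$.

Expand the $3\times3$ determinant and multiply by $D$. The terms containing at most two of the four rank one summands are $O(|\eps|^2)$. So are the terms containing both $A_1$ and $A_2$, since these vectors are parallel at $\eps=0$. Therefore
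\[
D\det(-\nabla^2_\lam\Phi)=\frac8{\pi^6}\,|\zeta_1\wedge\zeta_2|^2\,\big(\eps_2a_1^2+\eps_1a_2^2\big)+O(|\eps|^2).
\]
Moreover $\partial_t\Phi=a_2^2+b_2^2+O(|\eps|)$. The Gaussian means of $a_1^2(a_2^2+b_2^2)$ and $a_2^2(a_2^2+b_2^2)$ are in the ratio $1:2$. Hence
\[
G=c\,(\eps_2+2\eps_1)+O(|\eps|^2),\qquad c>0 .
\]

With $r=\pi(1+\sigma)$ we have $\eps_2+2\eps_1=t-3\sigma+O(|\eps|^2)$. Also $\int_0^t(t-3\sigma)\,d\sigma=-t^2/2$. So \eqref{Vprime} becomes
\[
V'(t)=-\int_0^\pi G(r,t)\,dr+\frac{c\pi}2\,\min(t,0)^2+O(|t|^3).
\]
The first term is analytic. Thus $V'$ has no Taylor expansion of order 2 at $t=0$, and $V$ is not $\con^3$. \qed

\end{document}
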